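\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{The robust recoverable spanning tree problem with a bounded number of scenarios has approximation threshold $1+1/\eu$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The robust recoverable spanning tree problem is polynomially solvable for interval costs, where one scenario dominates all the others. This paper determines how well it can be approximated when several scenarios matter. The scenario set is a union of $K$ interval sets, each with a continuous budget. This covers $K$ explicitly listed scenarios as well as continuous budgeted uncertainty. For all fixed $K$ and $\eps>0$, a randomized polynomial $(1+1/\eu+\eps)$-approximation algorithm is given, which never exceeds the recovery parameter. The constant is best possible: any smaller ratio is NP-hard to achieve for some fixed number of explicit scenarios. The algorithm extends to bases of arbitrary matroids.
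\end{abstract}

\section{Introduction}

This paper concerns a two-stage robust version of the \emph{minimum spanning tree} problem. Let $G=(V,E)$ be a connected graph with $n$ vertices and $m$ edges, and let $\Phi$ be the family of its spanning trees. A tree $X\in\Phi$ is bought at known first stage costs $C_e\geq 0$. An adversary then picks a \emph{scenario} $S=(c^S_e)_{e\in E}$ from a set $\mathcal U\subseteq\Rset^E_{\geq 0}$. We may replace at most $k$ edges of $X$, where the \emph{recovery parameter} $k$ is part of the input, and we pay for the resulting tree $Y$ at the costs $c^S$. This is the \emph{robust recoverable spanning tree} problem~\cite{B11,LLMS09}:
\begin{equation}
\textsc{RR ST}:\quad \OPT=\min_{X\in\Phi}F(X),\qquad
F(X)=C(X)+\max_{S\in\mathcal U}\;\min_{Y\in\Phi:\,|Y\setminus X|\leq k}c^S(Y).
\label{rr}
\end{equation}
Here and below, $v(A)$ stands for $\sum_{e\in A}v_e$.

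What is known about RR~ST varies with the form of $\mathcal U$. If $\mathcal U$ is a product of intervals, then only the scenario of upper endpoints matters. B\"using~\cite{B11} solved this case for constant $k$. Hradovich, Kasperski and Zieli\'nski~\cite{HKZ16} solved it for all $k$ by iterative relaxation, for spanning trees and for matroid bases. Combinatorial algorithms and generalizations followed~\cite{HKZ17,IT22,LPT22}.

Much less is known when no scenario dominates. Suppose that $\mathcal U$ consists of $K$ listed scenarios. For $k=0$ we get the min-max spanning tree problem, which has an FPTAS for fixed $K$~\cite{ABV07}. Kasperski, Kurpisz and Zieli\'nski~\cite{KKZ14} proved that RR~ST is NP-hard for $K=2$, and that it has no finite approximation ratio when $K$ and $k$ are both part of the input, unless P${}={}$NP. So one has to bound $K$. Another common model is a product of intervals with a \emph{continuous budget} on the total deviation~\cite{NO13}. It has been studied in depth for selection problems~\cite{CGKZ18,GHW26,JKZ26}. For RR~ST, the guarantees in~\cite{HKZ17} depend on the numerical data of the instance. To our knowledge, no constant ratio has been published for two scenarios or for one continuous budget.

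We treat these models together. We assume that $\mathcal U=\mathcal U_1\cup\dots\cup\,\mathcal U_K$, where
\begin{equation}
\mathcal U_i=\Big\{c^i+\delta\,:\,0\leq\delta\leq d^i,\ \sum_{e\in E}\alpha^i_e\delta_e\leq\Gamma_i\Big\}
\label{unc}
\end{equation}
and all data are nonnegative rationals. Taking $d^i=0$ gives $K$ listed scenarios. Taking $K=1$ gives the continuous budget, and if also $\alpha^1=0$ we get the interval model of~\cite{HKZ16}.

In this paper we show that the approximation threshold of this family of problems is $1+1/\eu\approx1.368$. For all fixed $K$ and $\eps>0$ there is a randomized $(1+1/\eu+\eps)$-approximation algorithm (Section~\ref{salg}). For every $\eps>0$ there is a $K$ such that the ratio $1+1/\eu-\eps$ is NP-hard to achieve for $K$ listed scenarios, and two scenarios already exclude a PTAS (Section~\ref{shard}). The algorithm works for all matroids (Section~\ref{smat}).

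We write the cost of recovery as a linear term minus a submodular saving, in the spirit of Sviridenko, Vondr\'ak and Ward~\cite{SVW17}. We then use the continuous greedy method and pipage rounding~\cite{CCPV11,CVZ10}. The obstacle is the recovery constraint. Randomized rounding meets it only on average, and a single missing common edge can be arbitrarily expensive. The same obstacle occurs with quotas in fair submodular maximization~\cite{ETNV24}. We remove it by rounding the edges in order of decreasing weight. After such a rounding the exact counts can be restored at negligible cost (Lemma~\ref{lrepair}).

\section{Robust recoverable spanning tree problem}
\label{salg}

Let $r=n-1$ and let $\rho$ be the rank function of the graphic matroid of $G$. The forest polytope and the spanning tree polytope are
\[
\mathcal P=\{u\in\Rset^E_{\geq0}: u(A)\leq\rho(A)\ \ \forall A\subseteq E\},\qquad
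\mathcal B=\{u\in\mathcal P:u(E)=r\}.
\]
They have polynomial separation oracles~\cite{C84}, so all linear programs below can be solved in polynomial time. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum, $t^+=\max\{t,0\}$, and $\chi_A$ for the incidence vector of a set $A$.

For $v\in\Rset^E_{\geq0}$, all maximal vectors of $\{u\in\mathcal P:u\leq v\}$ have the same coordinate sum~\cite{E70}. We denote this sum by $\hat\rho(v)$ and recall its standard properties.

\begin{obs}
\label{orank}
For $v,v'\in\Rset^E_{\geq0}$,
\[
\hat\rho(v')\leq\hat\rho(v)+\sum_{e\in E}(v'_e-v_e)^+,\qquad
\hat\rho(v)+\hat\rho(v')\geq\hat\rho(v\vee v')+\hat\rho(v\wedge v').
\]
\end{obs}
\begin{proof}
For the first inequality, take a maximal $u'\in\mathcal P$ below $v'$ and consider $u'\wedge v$. For the second, take a maximal $u\in\mathcal P$ below $v\wedge v'$ and extend it to a maximal $u'\in\mathcal P$ below $v\vee v'$. Then $(u'\wedge v)+(u'\wedge v')\geq u'+u$.
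\end{proof}

We first reformulate the second stage. For $X\in\Phi$ let
$Q_X=\{y\in\mathcal B:y(X)\geq r-k\}$. Adjacent vertices of $\mathcal B$ differ by one exchange, so the hyperplane $y(X)=r-k$ creates no new vertices. Hence $Q_X$ is the convex hull of the admissible trees $Y$ in~(\ref{rr}). For $\pi\geq0$ put
\[
\varphi^{i,\pi}_e(t)=c^i_et+d^i_e(t-\alpha^i_e\pi)^+,\qquad
\varphi^{i,\pi}(y)=\sum_{e\in E}\varphi^{i,\pi}_e(y_e).
\]
The minimax theorem and linear programming duality give
\begin{equation}
F(X)=C(X)+\max_{i\in[K]}f_i(X),\qquad
f_i(X)=\min_{y\in Q_X,\ \pi\geq0}\big(\Gamma_i\pi+\varphi^{i,\pi}(y)\big).
\label{dual}
\end{equation}
In particular, $F(X)$ can be computed in polynomial time.

Fix $i$ and $\pi$. For $\theta\geq0$ define the vector $\kappa^\theta\in[0,1]^E$ by
\[
\kappa^\theta_e=
\begin{cases}
0&\text{if }\theta<c^i_e,\\
\min\{1,\alpha^i_e\pi\}&\text{if }c^i_e\leq\theta<c^i_e+d^i_e,\\
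1&\text{if }\theta\geq c^i_e+d^i_e.
\end{cases}
\]
This is the amount of $e$ available at marginal cost at most $\theta$, so that
$\varphi^{i,\pi}_e(t)=\int_0^\infty(t-\kappa^\theta_e)^+\,d\theta$ for $t\in[0,1]$. For $z\in[0,1]^E$ let
\begin{equation}
D^{i,\pi}(z)=\int_0^\infty\big(r-\hat\rho(z\vee\kappa^\theta)\big)\,d\theta.
\label{defD}
\end{equation}
The integrand has at most $2m$ jumps and is eventually zero, so $D^{i,\pi}(z)$ can be computed in polynomial time. It is nonincreasing in both $z$ and $\pi$. The next lemma shows that it is the cost of completing $z$ to a fractional spanning tree.

\begin{lem}
\label{lcomp}
For every $z\in\mathcal P$,
$\min\{\varphi^{i,\pi}(y):y\in\mathcal B,\ y\geq z\}=\varphi^{i,\pi}(z)+D^{i,\pi}(z)$.
\end{lem}
\begin{proof}
Let $y\in\mathcal B$ and $y\geq z$. Since $y\wedge(z\vee\kappa^\theta)\in\mathcal P$,
\begin{equation}
r-\hat\rho(z\vee\kappa^\theta)\leq\sum_{e\in E}\big(y_e-\max\{z_e,\kappa^\theta_e\}\big)^+
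=\sum_{e\in E}\big((y_e-\kappa^\theta_e)^+-(z_e-\kappa^\theta_e)^+\big).
\label{ecomp}
\end{equation}
Integration gives $D^{i,\pi}(z)\leq\varphi^{i,\pi}(y)-\varphi^{i,\pi}(z)$. Now start from $z$ and go through the finitely many values of $\kappa^\theta$ in increasing order. Each time, extend the current vector to a maximal vector of $\mathcal P$ below $z\vee\kappa^\theta$. The final vector $y$ lies in $\mathcal B$ and satisfies~(\ref{ecomp}) with equality for every $\theta$.
\end{proof}

We now develop the rounding procedure. Let $\tilde G=(V,\Omega)$ be a connected multigraph with spanning tree polytope $\tilde{\mathcal B}$. Its edges have weights $w_a\geq0$ and are partitioned into \emph{classes} $\Omega_1,\dots,\Omega_p$. For $x\in[0,1]^\Omega$, let $R(x)$ be the random set that contains each $a\in\Omega$ independently with probability $x_a$.

Let $x\in\tilde{\mathcal B}$ be nonintegral, and let $a$ be a fractional edge \emph{of the largest weight}. Call a set tight if its rank constraint holds with equality at $x$. Tight sets are closed under union and intersection. Take a maximal chain of tight sets. The difference of consecutive members that contains $a$ has an integral $x$-sum, so it contains another fractional edge $b$. No tight set separates $a$ from $b$, since it could be used to refine the chain. Thus $x$ is interior to the segment
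\[
\tilde{\mathcal B}\cap\{x+t(\chi_{\{a\}}-\chi_{\{b\}}):t\in\Rset\}.
\]
Such an edge $b$ and the segment can be found by linear programming. We move to a random endpoint of the segment, chosen so that the expected move is zero, and repeat. Integral coordinates never change. Each step lowers the dimension of the minimal face containing the current point, so after at most $|\Omega|$ steps we reach a spanning tree $I$. We call this \emph{ordered rounding}. Apart from the choice of $a$, it is the randomized pipage rounding of~\cite{CCPV11}.

The following bound uses the familiar concavity argument for pipage rounding (see~\cite{HO14}).

\begin{lem}
\label{lconc}
Let $x\in\tilde{\mathcal B}$, and suppose that all fractional edges have weight at most $\mu$. Let $h:2^\Omega\to\Rset$ be supermodular and either nondecreasing or nonincreasing, with $|h(A\cup\{a\})-h(A)|\leq w_a$ for all $A$ and $a$. Then
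\[
\Exp\big(h(I)-\Exp\, h(R(x))\big)^+\leq\sqrt{\mu\; w\cdot x}.
\]
\end{lem}
\begin{proof}
Put $g=(h-\Exp\,h(R(x)))^+$. The values $h(A)$ and $h(A')$ lie between $h(A\cap A')$ and $h(A\cup A')$, and their sum is at most the sum of these two. Since $t\mapsto t^+$ is convex and nondecreasing, $g$ is supermodular. The multilinear function $x'\mapsto\Exp\,g(R(x'))$ therefore has nonnegative mixed second derivatives, and it is concave in each direction $\chi_{\{a\}}-\chi_{\{b\}}$. Jensen's inequality, applied at each step, gives $\Exp\,g(I)\leq\Exp\,g(R(x))$. The last quantity is at most the standard deviation of $h(R(x))$. By the Efron--Stein inequality, the variance of $h(R(x))$ is at most $\sum_a x_a(1-x_a)w_a^2\leq\mu\; w\cdot x$.
\end{proof}

The tree $I$ may have the wrong number of edges in each class. The next lemma shows that this is cheap to correct, and it is here that the order of rounding matters.

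\begin{lem}
\label{lrepair}
Let $x\in\tilde{\mathcal B}$, suppose that all fractional edges have weight at most $\mu$, and suppose that each $\nu_j=x(\Omega_j)$ is an integer. Given $I$, one can find in polynomial time a spanning tree $B$ with $|B\cap\Omega_j|=\nu_j$ for all $j\in[p]$, such that
\[
\Exp\,w(B\triangle I)\leq2^{p+1}\sqrt{\mu\; w\cdot x}.
\]
\end{lem}
\begin{proof}
For $\theta\geq0$ let $\Omega^{>\theta}=\{a:w_a>\theta\}$. Let $x^\theta$ be the first point of the rounding process that is integral on $\Omega^{>\theta}$. It agrees with $\chi_I$ on $\Omega^{>\theta}$, and $x^\theta=x$ for $\theta\geq\mu$.

Fix a union $A$ of classes. In every step before $x^\theta$ is reached, the chosen edge $a$ belongs to $\Omega^{>\theta}$. The change of the coordinate sum over $A$ in that step is, in absolute value, at most the change of coordinate $a$. The process is a martingale, so its increments are orthogonal, and the expected sum of all squared changes of coordinate $a$ is $x_a(1-x_a)$. Hence
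\begin{equation}
\Exp\big(x^\theta(A)-x(A)\big)^2\leq\sum_{a\in\Omega^{>\theta}}x_a(1-x_a)\leq x(\Omega^{>\theta}).
\label{evar}
\end{equation}

Let $\Phi_\theta$ be the family of spanning trees that agree with $I$ on $\Omega^{>\theta}$, and put
$t_\theta=\max\{|T\cap A|:T\in\Phi_\theta\}$. The point $x^\theta$ is a convex combination of trees in $\Phi_\theta$, so $t_\theta\geq x^\theta(A)$. The family $\Phi_\theta$ consists of the bases of a matroid. Therefore any of its members with fewer than $t_\theta$ edges in $A$ can gain one such edge by a single exchange within $\Phi_\theta$. Both exchanged edges have weight at most $\theta$.

Start from $I$. For $j=|I\cap A|+1,\dots,x(A)$ in turn, perform such an exchange at the threshold $\theta_j=\min\{\theta:t_\theta\geq j\}$. These thresholds are nondecreasing and at most $\mu$, so the current tree always belongs to $\Phi_{\theta_j}$. We obtain a tree $B_A$ with $|B_A\cap A|\geq x(A)$ and
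\[
w(B_A\triangle I)\leq2\sum_j\theta_j=2\int_0^\mu(x(A)-t_\theta)^+d\theta
\leq2\int_0^\mu|x(A)-x^\theta(A)|\,d\theta .
\]
By~(\ref{evar}) and the Cauchy--Schwarz inequality,
\begin{equation}
\Exp\,w(B_A\triangle I)\leq2\int_0^\mu\sqrt{x(\Omega^{>\theta})}\,d\theta\leq2\sqrt{\mu\; w\cdot x}.
\label{eone}
\end{equation}

Let $W$ be the union of the sets $B_A\triangle I$ over all $2^p$ choices of $A$. The spanning trees that agree with $I$ outside $W$ are the bases of a matroid on $\Omega$. All the trees $B_A$ are among them, so every union $A$ of classes has rank at least $x(A)$ in this matroid. By Rado's theorem~\cite{R42}, this rank condition guarantees an independent set with exactly $\nu_j$ elements in each $\Omega_j$. That set has $r$ elements, so it is a spanning tree that differs from $I$ only within $W$.

Finally, weighted matroid intersection~\cite{S03} finds, among all trees with the prescribed counts, a tree $B$ that minimizes $w(B\triangle I)$. Then $w(B\triangle I)\leq w(W)$, and summing~(\ref{eone}) over $A$ completes the proof.
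\end{proof}

We next combine the rounding with the continuous greedy method. We use its version for several objectives, due to Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ10}, and include the short analysis.

\begin{lem}
\label{llist}
Fix $p$, $q$ and $\eta\in(0,1)$. For $j\in[q]$, let $\lambda_j\in\Rset^\Omega_{\geq0}$ be rational, and let $s_j:2^\Omega\to\Rset$ be a polynomially computable nondecreasing submodular function with $s_j(\emptyset)=0$ and $s_j(\{a\})\leq\lambda_j(a)$ for all $a$. In randomized polynomial time one can produce a list of spanning trees of $\tilde G$ with the following property. For every spanning tree $B^*$ with $\lambda_j(B^*)\leq1$ for all $j$, with probability at least $1/2$ some tree $B$ on the list satisfies
\begin{itemize}
\item[(i)] $|B\cap\Omega_j|=|B^*\cap\Omega_j|$ for all $j\in[p]$,
\item[(ii)] $|\lambda_j(B)-\lambda_j(B^*)|\leq\eta$ for all $j\in[q]$,
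\item[(iii)] $s_j(B)\geq(1-1/\eu)s_j(B^*)-\eta$ for all $j\in[q]$.
\end{itemize}
\end{lem}
\begin{proof}
Put $w=\sum_j\lambda_j$ and $\xi=\eta/4$. Choose a constant $\mu\in(0,1)$ with
$(2^{p+1}+3q)\sqrt{2q\mu}\leq\xi/4$. By submodularity, $s_j(B^*)\leq\lambda_j(B^*)\leq1$. We guess
\begin{itemize}
\item the numbers $\nu_j=|B^*\cap\Omega_j|$,
\item the set $H=\{a\in B^*:w_a>\mu\}$, which has at most $q/\mu$ elements,
\item the numbers $L_j$ and $T_j$ obtained by rounding $\lambda_j(B^*)$ and $s_j(B^*)$ down to multiples of $\xi$.
\end{itemize}
There are polynomially many guesses. We try them all and discard a guess if one of its linear programs is infeasible. Consider the correct guess. Let $Q$ be the polytope of all $x\in\tilde{\mathcal B}$ such that
\[
x(\Omega_j)=\nu_j\ \ (j\in[p]),\qquad
L_j\leq\lambda_j\cdot x\leq L_j+\xi\ \ (j\in[q]),\qquad
x_a=\chi_H(a)\ \ (w_a>\mu).
\]
It contains $\chi_{B^*}$. Edges of weight greater than $q$ vanish on $Q$, and we ignore them.

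Put $S_j(x)=\Exp\,s_j(R(x))$ and $\omega_{j,a}(x)=\Exp[s_j(R(x)\cup\{a\})-s_j(R(x))]$. Monotonicity and submodularity give
\begin{equation}
\frac{\partial S_j}{\partial x_a}(x)\geq\omega_{j,a}(x),\qquad
\sum_{a\in B^*}\omega_{j,a}(x)\geq T_j-S_j(x).
\label{egrad}
\end{equation}
Start from $x=0$ and perform $J=\lceil qr^2/\xi\rceil$ steps. In each step, estimate all $S_j(x)$ and $\omega_{j,a}(x)$ to within $\xi/(4(r+1))$. By Hoeffding's inequality, polynomially many samples make all estimates in all steps correct with probability at least $3/4$. By~(\ref{egrad}), the vector $v=\chi_{B^*}$ then satisfies the estimated inequalities $\sum_av_a\omega_{j,a}(x)\geq T_j-S_j(x)-\xi/4$. Find some $v\in Q$ that satisfies them, and replace $x$ by $x+v/J$. For the true values,
\[
\sum_av_a\omega_{j,a}(x)\geq T_j-S_j(x)-\xi/2\qquad(j\in[q]).
\]
The second derivatives of $S_j$ are at most $q$ in absolute value, and $v(\Omega)=r$. So the step increases $S_j$ by at least
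\[
\frac{T_j-S_j(x)-\xi/2}{J}-\frac{qr^2}{2J^2}\geq\frac{T_j-\xi-S_j(x)}{J}.
\]
The final point $x$ is an average of points of $Q$. Hence
\begin{equation}
x\in Q,\qquad S_j(x)\geq(1-1/\eu)T_j-\xi\geq(1-1/\eu)s_j(B^*)-2\xi .
\label{ecg}
\end{equation}

Apply ordered rounding to $x$, obtaining $I$, and put the tree $B$ of Lemma~\ref{lrepair} on the list. It satisfies~(i). Let
\[
Z=w(B\triangle I)+\sum_{j\in[q]}\Big(|\lambda_j(I)-\lambda_j\cdot x|+\big(S_j(x)-s_j(I)\big)^+\Big).
\]
We have $w\cdot x\leq2q$. Lemma~\ref{lrepair}, together with Lemma~\ref{lconc} for the functions $\lambda_j$, $-\lambda_j$ and $-s_j$, gives $\Exp Z\leq(2^{p+1}+3q)\sqrt{2q\mu}\leq\xi/4$. Thus $Z\leq\xi$ with probability at least $3/4$. In that event $|\lambda_j(B)-\lambda_j(B^*)|\leq Z+\xi\leq\eta$, and
$s_j(B)\geq s_j(I)-w(I\setminus B)\geq S_j(x)-Z$. Together with~(\ref{ecg}), this proves~(ii) and~(iii).
\end{proof}

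We return to RR~ST. The idea is to let each first stage edge carry a label that says how much of it will be kept under each of the sets $\mathcal U_i$. Fix a rational $\eps\in(0,1]$. The linear programs in~(\ref{dual}) have optimal solutions of polynomial size. So we can compute a polynomially bounded integer $\beta$ such that, for every $X$, the nonzero coordinates of these solutions lie in $[2^{-\beta},2^\beta]$, and so does $F(X)$ unless it is zero. Let $\mathcal G$ consist of $0$ and the integer powers of $1+\eps$ in $[2^{-\beta},2^{\beta+3}]$.

We form $\tilde G=(V,\Omega)$ by replacing each edge $e$ with parallel copies
\[
a=(e,\ell),\qquad\ell=(\ell_1,\dots,\ell_K)\in(\mathcal G\cap[0,1])^K.
\]
For fixed $K$ this multigraph has polynomial size. The class of a copy is determined by the set $\{i:\ell_i=1\}$, so there are $p=2^K$ classes. For $A\subseteq\Omega$, let $z^i(A)\in[0,1]^E$ assign to $e$ the largest $\ell_i$ among the copies of $e$ in $A$, or $0$ if there is none. A spanning tree $B$ of $\tilde G$ contains exactly one copy of each edge of some tree $X(B)\in\Phi$. The vector $z^i(B)$ is supported on $X(B)$, so it belongs to $\mathcal P$.

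Given multipliers $\hat\pi_i\in\mathcal G$ and positive scales $\Theta,\sigma_1,\dots,\sigma_K$, we define $q=2K+1$ pairs of functions. For $i\in[K]$ let
\begin{equation}
\begin{aligned}
\lambda_i(e,\ell)&=\varphi^{i,\hat\pi_i}_e(\ell_i)/\Theta,
&s_i(A)&=\big(D^{i,\hat\pi_i}(0)-D^{i,\hat\pi_i}(z^i(A))\big)/\Theta,\\
\lambda_{K+i}(e,\ell)&=\begin{cases}\ell_i/\sigma_i&\text{if }\ell_i<1,\\0&\text{if }\ell_i=1,\end{cases}
&s_{K+i}(A)&=0,\\
\lambda_{2K+1}(e,\ell)&=C_e/\Theta,&s_{2K+1}(A)&=0.
\end{aligned}
\label{efun}
\end{equation}

\begin{obs}
The functions~(\ref{efun}) satisfy the assumptions of Lemma~\ref{llist}.
\end{obs}
\begin{proof}
We have $z^i(A\cup A')=z^i(A)\vee z^i(A')$ and $z^i(A\cap A')\leq z^i(A)\wedge z^i(A')$. By Observation~\ref{orank}, the function $A\mapsto\hat\rho(z^i(A)\vee\kappa^\theta)-\hat\rho(\kappa^\theta)$ is nondecreasing and submodular, and its value on $\{(e,\ell)\}$ is at most $(\ell_i-\kappa^\theta_e)^+$. It remains to integrate over $\theta$.
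\end{proof}

\begin{algorithm}
\begin{small}
Construct $\tilde G$ and its classes, and let $X$ be any spanning tree of $G$\;
\ForEach{$\hat\pi\in\mathcal G^K$ and all powers of two $\Theta,\sigma_1,\dots,\sigma_K$ in $[2^{-\beta},n2^{\beta+3}]$}{
Form the functions~(\ref{efun})\;
Compute the list of Lemma~\ref{llist} with $\eta=\eps/4$\;
\ForEach{tree $B$ on the list}{
\lIf{$F(X(B))<F(X)$}{$X\leftarrow X(B)$}
}
}
\Return{$X$}
\caption{Approximation algorithm for RR ST}
\label{alg}
\end{small}
\end{algorithm}

The main result of the paper can now be proved.

\begin{thm}
\label{talg}
For all fixed $K$ and $\eps'>0$, Algorithm~\ref{alg} with a suitable constant $\eps$ runs in polynomial time and, with probability at least $1/2$, returns a tree $X$ with
$F(X)\leq(1+1/\eu+\eps')\OPT$.
\end{thm}
\begin{proof}
The outer loop has polynomially many iterations, and each takes polynomial time. Let $X^*$ be optimal, and let $(y^i,\pi_i)$ attain $f_i(X^*)$ in~(\ref{dual}), with nonzero coordinates in $[2^{-\beta},2^\beta]$. Let $u^i\in\mathcal P$ be equal to $y^i$ on $X^*$ and to zero elsewhere. Then $u^i(E)\geq r-k$, and Lemma~\ref{lcomp} gives
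\begin{equation}
\Gamma_i\pi_i+\varphi^{i,\pi_i}(u^i)+D^{i,\pi_i}(u^i)\leq f_i(X^*).
\label{eopt}
\end{equation}

For $e\in X^*$ and $i\in[K]$, choose a number in $\mathcal G$ between $(1+\eps)u^i_e$ and $(1+\eps)^2u^i_e$, and let $\ell_i$ be the smaller of this number and $1$. The resulting copies $(e,\ell)$ form a spanning tree $B^*$ of $\tilde G$. The vector $\hat z^i=z^i(B^*)$ satisfies $u^i\leq\hat z^i\leq(1+\eps)^2u^i$. Let $N_i$ be the number of its coordinates equal to $1$, and let $M_i$ be the sum of the other coordinates. By construction,
\begin{equation}
N_i+\frac{M_i}{1+\eps}\geq u^i(E)\geq r-k.
\label{eslack}
\end{equation}

Consider an iteration of the outer loop in which
\begin{itemize}
\item $(1+\eps)^2\pi_i\leq\hat\pi_i\leq(1+\eps)^3\pi_i$,
\item $M_i\leq\sigma_i\leq2M_i$, or $\sigma_i=1$ if $M_i=0$,
\item $4\OPT\leq\Theta\leq8\OPT$, or $\Theta=2^{-\beta}$ if $\OPT=0$.
\end{itemize}
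Write $\varphi^i=\varphi^{i,\hat\pi_i}$ and $D^i=D^{i,\hat\pi_i}$. The definition of $\varphi$ and the monotonicity of~(\ref{defD}) give
\begin{equation}
\varphi^i(\hat z^i)\leq(1+\eps)^2\varphi^{i,\pi_i}(u^i),\qquad D^i(\hat z^i)\leq D^{i,\pi_i}(u^i).
\label{escale}
\end{equation}
In particular, $\lambda_j(B^*)\leq1$ for all $j$. With probability at least $1/2$ the list contains a tree $B$ that satisfies (i)--(iii) of Lemma~\ref{llist}. Put $X=X(B)$ and $z^i=z^i(B)$.

We first check the recovery constraint. By~(i), exactly $N_i$ coordinates of $z^i$ are equal to $1$. By~(ii) for $\lambda_{K+i}$, the other coordinates sum to at least $(1-2\eta)M_i\geq M_i/(1+\eps)$. So~(\ref{eslack}) gives $z^i(X)\geq r-k$, and every $y\in\mathcal B$ with $y\geq z^i$ lies in $Q_X$. By Lemma~\ref{lcomp},
\[
f_i(X)\leq\Gamma_i\hat\pi_i+\varphi^i(z^i)+D^i(z^i).
\]
Property~(ii) gives $C(X)\leq C(X^*)+\eta\Theta$ and $\varphi^i(z^i)\leq\varphi^i(\hat z^i)+\eta\Theta$. Property~(iii) and the inequality $s_i(B^*)\leq\lambda_i(B^*)$ give
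\[
D^i(z^i)\leq D^i(\hat z^i)+\frac{\Theta s_i(B^*)}{\eu}+\eta\Theta
\leq D^i(\hat z^i)+\frac{\varphi^i(\hat z^i)}{\eu}+\eta\Theta .
\]
Combining these bounds with~(\ref{eopt}) and~(\ref{escale}), we obtain
\[
F(X)\leq C(X^*)+(1+1/\eu)(1+\eps)^3\max_{i\in[K]}f_i(X^*)+3\eta\Theta .
\]
If $\OPT>0$, this is at most $\big((1+1/\eu)(1+\eps)^3+6\eps\big)\OPT$, which gives the claim for small $\eps$. If $\OPT=0$, then $F(X)<2^{-\beta}$, and so $F(X)=0$.
\end{proof}

Since $F$ can be evaluated exactly, repeating the algorithm makes the failure probability exponentially small.

\section{Hardness of approximation}
\label{shard}

In this section $\mathcal U$ consists of $K$ listed scenarios. Our graphs have parallel edges, but this is not a restriction. Subdivide each edge, give one half the original costs and the other half zero costs, and keep $k$. Adding all zero halves to the trees preserves their costs and the sizes of their differences. Conversely, the edges with both halves in a tree of the new graph form a tree of the old graph, and this map increases neither costs nor the sizes of differences. So $\OPT$ is unchanged.

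We use Feige's hardness result for maximum coverage in the following form.

\begin{thm}[{\cite[Section~5]{F98}}, see also~\cite{FV10}]
\label{tfeige}
For every $\eps>0$ there is an integer $b$ with the following property. Consider a family of sets with union $W$, partitioned into groups. Each set has at most $b$ elements, each group has at most $b$ sets, and each element lies in at most $b$ sets. It is NP-hard to distinguish between the following cases:
\begin{itemize}
\item[(a)] one can choose one set from each group so that the chosen sets partition $W$;
\item[(b)] every choice of one set from each group leaves at least $(1/\eu-\eps)|W|$ elements uncovered.
\end{itemize}
\end{thm}

\begin{thm}
\label{thard}
For every $\eps>0$ there is a constant $K$ such that RR~ST with $K$ listed scenarios is NP-hard to approximate within a ratio smaller than $1+1/\eu-\eps$.
\end{thm}
\begin{proof}
Take an instance from Theorem~\ref{tfeige}, and put $N=|W|$ and $K=b^3$. Say that a group \emph{meets} an element if one of its sets contains it. Each element shares a group with fewer than $K$ other elements. We can therefore colour the elements greedily with $K$ colours so that no group meets two elements of the same colour. Take $K$ disjoint copies of the instance, with the colours shifted cyclically from one copy to the next. Now each colour has exactly $N$ elements. Let $g$ be the total number of groups. A group meets at most $b^2$ elements, so $g\geq KN/b^2\geq N$.

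The graph has a root $o$ and one vertex for each group. Each set gives a \emph{set edge} from $o$ to the vertex of its group. For each colour $i$ we add the following new edges, called \emph{$i$-edges}:
\begin{itemize}
\item for each element of colour $i$, a path through the vertices of the groups that meet it (possibly a single vertex);
\item for each group that meets no element of colour $i$, an edge from its vertex to $o$.
\end{itemize}
The $i$-edges form a spanning forest with $N+1$ components. One contains $o$, and the others are the paths of the elements of colour $i$.

In the first stage, set edges cost $0$. In scenario $i$, the $i$-edges cost $0$, and a set edge costs $1$ if its set contains an element of colour $i$. Such an edge joins $o$ to the path of that element. All other costs, in both stages, are $2N$. We set $k=g-N$, so a recovered tree must share at least $N$ edges with $X$.

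In case~(a), let $X$ consist of the edges of the chosen sets. In scenario $i$ exactly $N$ of them cost $1$, one for each element of colour $i$. Together with the $i$-edges they form an admissible tree of cost $N$. Thus $\OPT\leq N$.

In case~(b), consider any $X$ with $F(X)<2N$. It consists of set edges, one from each group. The corresponding sets leave at least $(1/\eu-\eps)KN$ elements uncovered, so some colour $i$ has at least $(1/\eu-\eps)N$ uncovered elements. Let $Y$ be an optimal recovery under scenario $i$. It contains no edge of cost $2N$. It keeps at least $N$ edges of $X$, and each of them costs $1$ and ends on the path of a covered element. It also needs an edge of cost $1$ for the path of each uncovered element of colour $i$. Hence $\OPT\geq(1+1/\eu-\eps)N$.
\end{proof}

It follows that no randomized algorithm can improve the constant in Theorem~\ref{talg} for every fixed $K$, unless NP${}={}$RP. A gap appears as soon as there are two scenarios.

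\begin{thm}
\label{ttwo}
RR~ST with two listed scenarios has no PTAS, unless $\mathrm P=\mathrm{NP}$.
\end{thm}
\begin{proof}
Let $\mathcal T\subseteq W_0\times W_1\times W_2$, where $|W_j|=N$ and every element lies in a triple. For some constant $\gamma_0\in(0,1)$, it is NP-hard to distinguish the case in which $\mathcal T$ contains $N$ disjoint triples from the case in which it contains at most $(1-\gamma_0)N$ disjoint triples~\cite{P94}.

Call the first stage costs \emph{stage $0$}, and call the two scenarios stages $1$ and $2$. Take a root $o$. For each triple, add a vertex and a \emph{triple edge} from this vertex to $o$, of cost $1$ in all stages. For each element of $W_j$, add a path of new edges through the vertices of the triples that contain it. These edges cost $0$ in stage $j$ and $3N$ in the other stages. Let $k=|\mathcal T|-N$. Given $N$ disjoint triples, their edges and the paths of stage $j$ form a spanning tree for each $j$. In this case $\OPT\leq2N$.

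Conversely, suppose that $F(X)\leq(2+\gamma)N$, where $\gamma=\gamma_0/7$. Let $\mathcal T_0,\mathcal T_1,\mathcal T_2$ be the sets of triples used by $X$ and by its two optimal recoveries. No cost of $3N$ is paid, so $\mathcal T_j$ covers $W_j$. Therefore $N\leq|\mathcal T_j|\leq(1+\gamma)N$. Only triple edges can be kept, so $|\mathcal T_j\cap\mathcal T_0|\geq N$. Thus $\mathcal T_0$ covers at least $(1-\gamma)N$ elements of each $W_j$. For each $j$, deleting at most $2\gamma N$ triples from $\mathcal T_0$ makes their coordinates in $W_j$ distinct. At least $(1-6\gamma)N>(1-\gamma_0)N$ disjoint triples remain.
\end{proof}

\section{Robust recoverable matroid basis problem}
\label{smat}

Let $M$ be a matroid of rank $r$ on a ground set $E$, given by an independence oracle. The \emph{robust recoverable matroid basis} problem (RR~MB) is problem~(\ref{rr}) with $\Phi$ equal to the family of bases of $M$.

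Section~\ref{salg} used the graph only through its matroid. Replace $\mathcal P$ and $\mathcal B$ by the independence polytope and the base polytope of $M$, and replace $n$ by $r+1$. Replace $\tilde G$ by the matroid obtained from $M$ by taking parallel copies of each element. The facts that we used are polynomial separation~\cite{C84}, the properties of $\hat\rho$~\cite{E70}, the exchange property, Rado's theorem~\cite{R42} and weighted matroid intersection~\cite{S03}. All of them hold for every matroid given by an independence oracle. The same proofs therefore give the following result.

\begin{thm}
For all fixed $K$ and $\eps>0$, RR~MB under a union of $K$ scenario sets of the form~(\ref{unc}) has a randomized polynomial $(1+1/\eu+\eps)$-approximation algorithm.
\end{thm}

By Theorem~\ref{thard}, the constant is best possible already for graphic matroids.

\section{Conclusions}

With one scenario the robust recoverable spanning tree problem is polynomially solvable~\cite{HKZ16}, and with an unbounded number of scenarios it is not approximable~\cite{KKZ14}. We have shown that between these cases the best ratio that holds for every fixed number of scenarios is $1+1/\eu$, up to an arbitrarily small $\eps$. The upper bound also holds for continuous budgets and for all matroids.

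Several questions are not settled here. The matching lower bound needs a large constant $K$, so we do not determine the exact threshold for two scenarios or for a single continuous budget. Budgets on the number of deviating edges are not of the form~(\ref{unc}), and our algorithm does not cover them. Finally, the algorithm is randomized, and the exponent of its running time grows quickly with $K$ and $1/\eps$. A deterministic or a practical algorithm with the same ratio would be of interest.

\end{document}
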